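\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\mP}{\mathcal P}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\HP}{\mathbb{H}\mathrm{P}}
\newcommand{\OP}{\mathbb{O}\mathrm{P}}

\title[Self-duality without characteristic classes]{Poincar\'e self-duality of string manifolds without characteristic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Douglas, Henriques, and Hill that Poincar\'e duality on a string manifold respects the action of the subalgebra $\A(2)$ of the Steenrod algebra. The same argument yields their two criteria for such a duality, one involving the Thom class and the other the operations into the top degree. It treats all primes together, and it rests on a single identity, which holds because Steenrod operations vanish on a sphere. The string condition enters only through the $7$-connectivity of $BString$.
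\end{abstract}

\maketitle

\section{Introduction}

Killing the homotopy groups of $BO$ one at a time produces a tower
\[
BO \leftarrow BSO \leftarrow BSpin \leftarrow BString \leftarrow BO\langle 9\rangle,
\]
whose terms after the first are $1$-, $3$-, $7$-, and $8$-connected. A manifold is called orientable, spin, string, or 5-brane according to how far up this tower its stable tangent bundle lifts.

Douglas, Henriques, and Hill~\cite{dhh} found that such a lift leaves a trace in ordinary cohomology. On a string manifold, Poincar\'e duality commutes with $Sq^1$, $Sq^2$, and $Sq^4$, and modulo $3$ with $\beta$ and $\mP^1$. More generally, they showed that the cohomology of a manifold is self-dual over one of the subalgebras $\A(k)$ of the Steenrod algebra exactly when the generators of $\A(k)$ kill the Thom class of the negative tangent bundle, and exactly when these generators vanish into the top degree.

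Their proof begins with Atiyah's duality theorem~\cite{atiyah} and then translates each hypothesis into characteristic classes. For string manifolds it uses the inverse Stiefel-Whitney classes, the congruence $\frac{p_1}{2}\equiv w_4$ modulo $2$, and Wu's formula for $\mP^1$ on a Thom class modulo $3$. For 5-brane manifolds it uses Serre spectral sequence computations at $2$ and at $5$. For the top-degree criterion it uses the Wu classes and the relation $w=Sq(v)$.

None of these ingredients is needed. Write $\mP$ for the total Steenrod operation, $\Phi$ for Poincar\'e duality, and $u$ for the Thom class. One line of computation gives
\[
\langle x,(\mP\Phi-\Phi\mP)y\rangle=\int x\cdot \mP y\cdot(\mP u-u),
\]
where $\int$ is evaluation on the top cell of the Thom space. Read from right to left, this says that operations commute with duality in the range of degrees where they kill $u$. Read from left to right with $x=1$, it says that they kill $u$ in the range where they vanish into the top degree. On a string manifold every operation of degree between $1$ and $7$ kills $u$, since the bundle is trivial over the $7$-skeleton.

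The theorem belongs to~\cite{dhh}, and the identity is classical: it is a homological form of the Riemann-Roch formula for Steenrod operations of Atiyah and Hirzebruch~\cite{ah}, extended to topological manifolds by Spanier~\cite{spanier}. The use of the spherical top class of the normal Thom space goes back at least to Milnor and Spanier~\cite{milnorspanier}, and moving operations across the duality pairing is the method of Adams~\cite{adams} and of Brown and Peterson~\cite{bp}. Baker~\cite{baker} gives a recent algebraic account, in terms of a cross product algebra and three families of characteristic classes. Hoekzema~\cite{hoekzema} relates the conditions of~\cite{dhh} to the whole Whitehead tower by way of Stong's computation of its cohomology, which at the higher stages gives more than connectivity alone does. Our contribution is the direct deduction of the theorem from the one identity. We prove the identity from scratch and assume no result of these papers.

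In section~\ref{sec-psd} we prove the characterization of self-duality, and apply it to spin, string, 5-brane, and stably framed manifolds. Characteristic classes appear there only at the end, in recovering two statements of~\cite{dhh} that are themselves about characteristic classes. In section~\ref{sec-examples} we test the criteria on projective spaces.

\section{Poincar\'e self-duality and the collapse map} \label{sec-psd}

Fix a prime $p$. Homology and cohomology have coefficients in $\F_p$. Manifolds are smooth, closed, nonempty, and, when $p$ is odd, oriented. We write $\mP^i$ for $Sq^i$ when $p=2$, and put $\mP=\sum_{i\geq0}\mP^i$.

Besides Poincar\'e duality and the Thom isomorphism, we use the following textbook properties of the Steenrod algebra $\A$~\cite[Chapters I, II, VI]{se}. Its elements are natural and commute with suspension, and those of positive degree vanish on $H^0$ of any space. The operation $\mP$ is multiplicative and the Bockstein $\beta$ is a derivation. The algebra $\A$ is generated by the $\mP^{p^j}$ together with $\beta$. Since $\mP^0=1$, the operation $\mP$ is invertible on the cohomology of a finite complex, and its inverse is $\sum\chi(\mP^i)$, where $\chi$ is the antipode.

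The homology of a finite complex $X$ is a left $\A$-module by the usual rule $\langle x,\theta a\rangle=(-1)^{|x||\theta|}\langle\chi(\theta)x,a\rangle$. On generators this reads
\begin{equation} \label{eq-action}
\langle x,\mP a\rangle=\langle \mP^{-1}x,a\rangle,\qquad
\langle x,\beta a\rangle=-(-1)^{|x|}\langle\beta x,a\rangle.
\end{equation}
The module $H_{-*}(X)$ is isomorphic to $H^*(DX)$, where $DX$ is the Spanier-Whitehead dual of $X_+$. This is formal: pulling back cross products along the duality map $S\to X_+\wedge DX$ gives a perfect pairing, and it obeys~\eqref{eq-action} by the Cartan formula.

\begin{defn}[\cite{dhh}]
For $k\geq 0$, let $\A(k)=\A(k)_p$ be the subalgebra of $\A$ generated by
\[
\Theta_k=\begin{cases}
\{Sq^1,Sq^2,Sq^4,\ldots,Sq^{2^k}\} & p=2,\\
\{\beta,\mP^1,\mP^p,\ldots,\mP^{p^{k-1}}\} & p\text{ odd.}
\end{cases}
\]
A finite complex $X$ is \emph{Poincar\'e self-dual} with respect to $\A(k)$ if some shift of $H^*(X)$ is isomorphic to $H^*(DX)$ as an $\A(k)$-module.
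\end{defn}

Let $M$ be an $n$-manifold with tangent bundle $\tau$. Its Poincar\'e duality isomorphism $\Phi\colon H^{*+n}(M)\to H_{-*}(M)$ is given by $\langle x,\Phi y\rangle=\langle xy,[M]\rangle$. Embed $M$ in a sphere $S^{n+r}$, with normal bundle $\nu$. Let $T$ be the Thom space of $\nu$ and $u\in\widetilde H^r(T)$ its Thom class; for odd $p$, orient $\nu$ compatibly with $M$ and the sphere. The spectrum $M^{-\tau}$ is by definition $\Sigma^{-n-r}T$, so $u$ is also the Thom class of the negative tangent bundle.

The next theorem comprises Theorem~2.2, Corollary~2.3, and Theorem~2.10 of~\cite{dhh}, with their odd-primary versions.

\begin{thm} \label{thm-main}
For an $n$-manifold $M$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] Each operation in $\Theta_k$ kills the Thom class $u$.
\item[(b)] Poincar\'e duality $\Phi$ is an isomorphism of $\A(k)$-modules.
\item[(c)] $M$ is Poincar\'e self-dual with respect to $\A(k)$.
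\item[(d)] Each operation in $\Theta_k$ with target $H^n(M)$ is zero.
\end{enumerate}
\end{thm}

\begin{proof}
Let $c\colon S^{n+r}\to T$ collapse the complement of a tubular neighborhood of $M$, and for $z\in\widetilde H^*(T)$ put $\int z=\langle c^*z,[S^{n+r}]\rangle$. Then
\[
\int \mP z=\int z\qquad\text{and}\qquad \int xu=\langle x,[M]\rangle .
\]
The first equation holds because $\mP$ is the identity on a sphere. For the second we may take $x$ to be the orientation class of a point of $M$, since these classes span $H^n(M)$; then $c^*(xu)$ is the orientation class of the same point in the sphere. Hence, for all $x,y\in H^*(M)$,
\[
\langle x,\mP\Phi y\rangle=\langle\mP^{-1}x,\Phi y\rangle=\int \mP^{-1}x\cdot y\cdot u=\int x\cdot\mP y\cdot\mP u .
\]
Subtracting $\langle x,\Phi\mP y\rangle=\int x\cdot\mP y\cdot u$ gives
\begin{equation} \label{eq-key}
\langle x,(\mP\Phi-\Phi\mP)y\rangle=\int x\cdot \mP y\cdot(\mP u-u).
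\end{equation}

For odd $p$ the Bockstein imposes no condition. The classes $u$ and $[M]$ are reductions of integral classes, so $\beta u=0$ and $\langle\beta(xy),[M]\rangle=0$. By the Leibniz rule and~\eqref{eq-action}, the latter equation says that $\beta\Phi=\Phi\beta$.

Let $d$ be the largest degree of an element of $\Theta_k$. Any $\mP^i$ with $0<|\mP^i|\leq d$ is a linear combination of nonempty words in $\Theta_k$. It therefore kills $u$ if (a) holds, and vanishes into $H^n(M)$ if (d) holds.

(a)$\Rightarrow$(b). Let $|\mP^i|\leq d$, and take homogeneous $x,y$ with $|x|+|y|+|\mP^i|=n$. The left side of~\eqref{eq-key} is $\langle x,(\mP^i\Phi-\Phi\mP^i)y\rangle$. The class $\mP u-u$ lies in degrees above $r+d$, so the integrand on the right lies in degrees above $n+r$. Thus $\mP^i\Phi=\Phi\mP^i$.

(b)$\Rightarrow$(c). This follows from $H_{-*}(M)\cong H^*(DM)$.

(c)$\Rightarrow$(d). An isomorphism of $H_{-*}(M)$ with a shift of $H^*(M)$ must match the highest nonzero groups, $H_0(M)$ and $H^n(M)$. An operation of positive degree into $H_0(M)$ is dual to one out of $H^0(M)$, and so is zero.

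(d)$\Rightarrow$(a). For $x=1$ the left side of~\eqref{eq-key} is $\langle y-\mP y,[M]\rangle$, which vanishes for all $y\in H^{\geq n-d}(M)$. As $\mP$ is a bijection of $H^{\geq n-d}(M)$, we get $\int y'\cdot(\mP u-u)=0$ for all $y'$ in that range. If $0<|\mP^i|\leq d$, it follows that $\int y'\cdot\mP^iu=0$ for every $y'$ of degree $n-|\mP^i|$. By the Thom isomorphism and Poincar\'e duality, $\mP^iu=0$.
\end{proof}

To verify condition (a), it is enough to restrict to a skeleton.

\begin{cor} \label{cor-skeleton}
Suppose that $\tau$ is stably trivial over the $m$-skeleton $K$ of $M$. If the operations in $\Theta_k$ have degree at most $m$, then Poincar\'e duality on $M$ is an isomorphism of $\A(k)$-modules.
\end{cor}

\begin{proof}
The bundle $\nu$ is stably inverse to $\tau$, so after increasing $r$, which only suspends $T$ and $u$, it is trivial over $K$. The restriction of $u$ to the Thom space $\Sigma^rK_+$ is the suspension of a class in $H^0(K)$, and so is killed by $\Theta_k$. By the Thom isomorphism, restriction from $T$ to $\Sigma^rK_+$ is injective in degrees at most $r+m$. Hence (a) holds.
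\end{proof}

\begin{prop} \label{prop-string}
Poincar\'e duality on $M$ is an isomorphism of modules over
\begin{itemize}
\item $\A(1)_2$, if $M$ is spin;
\item $\A(2)_2$ and $\A(1)_3$, if $M$ is string;
\item $\A(3)_2$ and $\A(1)_5$, if $M$ is 5-brane;
\item the whole Steenrod algebra at every prime, if $M$ is stably framed.
\end{itemize}
In each case $M$ is therefore Poincar\'e self-dual with respect to these algebras.
\end{prop}

\begin{proof}
A map from $M$ to an $m$-connected space is nullhomotopic on the $m$-skeleton. So Corollary~\ref{cor-skeleton} applies with $m=3$, $7$, $8$, and any $m$, respectively. In the first three cases the generators have degree at most $2$, $4$, and $8$.
\end{proof}

This recovers Propositions~2.5, 2.7, and~2.9 of~\cite{dhh}, and one direction of their Proposition~2.4. The other direction and their Proposition~2.11 are restatements of condition (a) in the language of characteristic classes, for which see~\cite{ms}.

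\begin{prop}
A manifold that is Poincar\'e self-dual with respect to $\A(1)_2$ is spin.
\end{prop}

\begin{proof}
By the definition of Stiefel-Whitney classes, (a) says that $w_1(\nu)=w_2(\nu)=0$. So $\nu$ is spin, and hence so is its stable inverse $\tau$.
\end{proof}

For a bundle $\xi$, let $s_j(\xi)$ be the polynomial in its Pontryagin classes that expresses the $j^{\text{th}}$ power sum in terms of the elementary symmetric functions.

\begin{prop}
For odd $p$, an oriented manifold is Poincar\'e self-dual with respect to $\A(1)_p$ if and only if $s_{(p-1)/2}(\tau)$ is divisible by $p$.
\end{prop}

\begin{proof}
The Thom class $U$ of an oriented plane bundle with Euler class $e$ satisfies $\mP^1U=U^p=(e^2)^{(p-1)/2}U$, and $e^2$ is the first Pontryagin class. The splitting principle and the Cartan formula give $\mP^1u=s_{(p-1)/2}(\nu)\,u$. Power sums are additive modulo $p$, so this equals $-s_{(p-1)/2}(\tau)\,u$. Now use (a)$\Leftrightarrow$(c).
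\end{proof}

\section{Examples} \label{sec-examples}

Condition (d) can be checked without knowing anything about the tangent bundle. Table~\ref{table-top} does this for several projective spaces, most of which are pictured in~\cite{dhh}. In each row $x$ generates the cohomology ring. The entry follows from the multiplicativity of $\mP$ and the formula $\mP x=x+x^p$, and the conclusion follows from Proposition~\ref{prop-string} and Theorem~\ref{thm-main}.

\begin{table}[ht]
\centering
\caption{Nonzero operations into the top degree.} \label{table-top}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Space & $p$ & Operation & Conclusion\\ \hline
$\RP^5$ & $2$ & $Sq^2x^3=x^5$ & not spin\\ \hline
$\RP^{11}$ & $2$ & $Sq^4x^7=x^{11}$ & not string\\ \hline
$\RP^{23}$ & $2$ & $Sq^8x^{15}=x^{23}$ & not 5-brane\\ \hline
$\CP^3$ & $3$ & $\mP^1x=x^3$ & not string\\ \hline
$\HP^2$ & $2$ & $Sq^4x=x^2$ & not string\\ \hline
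$\OP^2$ & $2$ & $Sq^8x=x^2$ & not 5-brane\\ \hline
\end{tabular}
\end{table}

The octonionic plane is $7$-connected and therefore string. The last row thus shows that $\A(2)_2$ cannot be replaced by $\A(3)_2$ in the string case of Proposition~\ref{prop-string}, and that the degree bound in Corollary~\ref{cor-skeleton} cannot be raised when $m=7$.

As noted in~\cite{dhh}, self-duality does not force a manifold to be string. On $\CP^{11}$ the Bocksteins vanish, $Sq^2x^{10}=10x^{11}$ and $Sq^4x^9=36x^{11}$ vanish modulo $2$, and $\mP^1x^9=9x^{11}$ vanishes modulo $3$. This manifold is therefore self-dual with respect to both $\A(2)_2$ and $\A(1)_3$, although its first Pontryagin class $12x^2$ is nonzero.

\end{document}
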